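\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyl}{\mathrm{cyl}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dVol}{dVol}

\title[A Hardy inequality on cusp edge spaces]{Spectral theory of Witt incomplete cusp edge spaces via a Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gell-Redman and Swoboda proved, by constructing the heat kernel, that the Hodge-Laplacian of a Witt incomplete cusp edge space of order $k\ge3$ is essentially self-adjoint and has discrete spectrum obeying Weyl's law. We give a short proof, including the critical case $k=3$. A Hardy inequality for forms is checked on a product of the edge with a horn, and is carried over to the given metric by one orthogonal projection. No estimate on the derivatives of the metric is needed, so the theorem holds for a larger class of metrics.
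\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact $n$-manifold with interior $M^\circ$, and suppose that its boundary fibers,
\[
Z\hookrightarrow \p M\xrightarrow{\ \pi\ }Y,
\]
with closed base $Y$ and closed fiber $Z$ of dimension $f$. Fix a boundary defining function $x$ and a collar $\{x<1\}\simeq[0,1)\times\p M$, and on the collar write $\ell=\log(1/x)$. An \emph{exact incomplete cusp edge metric} of order $k>1$ is given for small $x$ by
\[
g_0=dx^2+\pi^*h+x^{2k}\kappa .
\]
Here $h$ is a metric on $Y$, and $\kappa$ is a smooth symmetric $2$-tensor on $\p M$ which restricts to a metric $\kappa_y$ on each fiber $Z_y$. We consider smooth metrics $g$ on $M^\circ$ such that
\begin{equation}\label{eq:metric}
|g-g_0|_{g_0}=O(\ell^{-2})\quad\text{as }x\to0 .
\end{equation}
The incomplete cusp edge metrics of Gell-Redman and Swoboda \cite{GS} are those for which $g-g_0$ is polyhomogeneous and $O(x^k)$, so they all satisfy \eqref{eq:metric}. The motivating example, with $k=3$ and $Z=S^1$, is the Weil-Petersson metric near the interior of a divisor in the compactified moduli space of curves.

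Let $\Delta=d\delta+\delta d$ be the Hodge-Laplacian of $g$, defined on the space $\Omega_c(M^\circ)$ of smooth compactly supported forms. We prove the following.

\begin{theorem}\label{thm:main}
Let $g$ satisfy \eqref{eq:metric} with $k\ge3$, and assume the Witt condition: $f$ is odd or $H^{f/2}(Z)=0$. Then $\Delta$ is essentially self-adjoint and has discrete spectrum. Its eigenvalues $\lambda_{j,p}^2$ on $p$-forms satisfy
\begin{equation}\label{eq:weyl}
\#\{j:\lambda_{j,p}^2<\lambda^2\}=c_{n,p}\Vol(M,g)\lambda^n+o(\lambda^n)\quad\text{as }\lambda\to\infty,
\end{equation}
where $c_{n,p}=\binom np(2\pi)^{-n}\omega_n$ and $\omega_n$ is the volume of the unit ball in $\mathbb R^n$.
\end{theorem}

This contains \cite[Theorem 1]{GS} and the Weyl law stated after it. The only earlier proof known to us is the original one. It builds a heat parametrix on a space obtained by three blowups, and removes the error using a composition theorem proved on a triple space. Liu \cite{Liu} has since applied that method to Dirac operators with invertible boundary family. The method also gives expansions of the heat trace and of harmonic forms. We do not address those, nor the identification of harmonic forms with intersection cohomology in \cite{GS}.

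In place of the heat kernel we use one inequality. We work with real forms, and set
\[
Q(v)=\|dv\|^2+\|\delta v\|^2 .
\]
Norms and integrals refer to $g$ unless stated otherwise.

\begin{theorem}\label{thm:hardy}
Under the hypotheses of Theorem \ref{thm:main} there are $a,C>0$ and $x_0\in(0,1)$ such that $a\ell^{-2}\le\frac12$ for $x<x_0$, and
\begin{equation}\label{eq:hardy}
\int_{x<x_0}\Big(1-\frac a{\ell^2}\Big)\frac{|v|^2}{x^2}\le Q(v)+C\|v\|^2,\qquad v\in\Omega_c(M^\circ).
\end{equation}
\end{theorem}

Essential self-adjointness follows quickly, given two standard facts which we use throughout. First, for a Riemannian manifold $(U,g)$ let $H_0(U,g)$ be the closure of $\Omega_c(U)$ in the norm $(Q(v)+\|v\|^2)^{1/2}$. By Friedrichs' mollifier lemma, it contains every compactly supported $v\in L^2$ with $dv,\delta v\in L^2$. Second, if $u$ is a smooth form, $\psi$ is a locally Lipschitz function, and one of them has compact support, then
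\begin{equation}\label{eq:agmon}
Q(\psi u)=\la\Delta u,\psi^2u\ra+\int|d\psi|^2|u|^2 .
\end{equation}
Indeed, $\|d(\psi u)\|^2=\la du,d(\psi^2u)\ra+\|d\psi\wedge u\|^2$. Add the corresponding identity for $\delta$, and use $|d\psi\wedge u|^2+|\iota_{\nabla\psi}u|^2=|d\psi|^2|u|^2$. Summing \eqref{eq:agmon} over a locally finite smooth family with $\sum\psi_i^2=1$ gives the IMS localization formula,
\begin{equation}\label{eq:ims}
\sum_iQ(\psi_iv)=Q(v)+\int\sum_i|d\psi_i|^2|v|^2,\qquad v\in\Omega_c .
\end{equation}

\begin{proof}[Proof of essential self-adjointness, assuming Theorem \ref{thm:hardy}]
Let $r$ be a smooth positive function on $M^\circ$ which equals $xe^{-b/\ell}$ near $\p M$, where $b>0$ is a constant. Near $\p M$,
\[
\frac{dr}r=\Big(1-\frac b{\ell^2}\Big)\frac{dx}x,\qquad |dx|^2=1+O(\ell^{-2}).
\]
So $|dr|$ is bounded, and if $b$ is large then $|dr|^2/r^2\le(1-a\ell^{-2})/x^2$ outside a compact subset of $M^\circ$. By \eqref{eq:hardy} and Fatou's lemma, there is $C_0>0$ with
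\begin{equation}\label{eq:hardy-r}
\int\frac{|dr|^2}{r^2}|v|^2\le Q(v)+C_0\|v\|^2,\qquad v\in H_0(M^\circ,g).
\end{equation}

A symmetric operator with a positive lower bound is essentially self-adjoint if its adjoint is injective \cite[Theorem X.26]{RS}. It is therefore enough to show that an $L^2$ solution of $(\Delta+C_0+1)u=0$ vanishes. Such a $u$ is smooth by elliptic regularity. For $s>0$ the function $\psi=\max(r-s,0)$ is Lipschitz with compact support in $M^\circ$, and \eqref{eq:agmon} reads
\[
Q(\psi u)+(C_0+1)\|\psi u\|^2=\int_{r>s}|dr|^2|u|^2 .
\]
Applying \eqref{eq:hardy-r} to $\psi u$, we obtain
\[
\|\psi u\|^2\le\int_{r>s}\Big(1-\Big(1-\frac sr\Big)^2\Big)|dr|^2|u|^2\le2\int_{r>s}\frac sr\,|dr|^2|u|^2 .
\]
As $s\to0$, the left side tends to $\|ru\|^2$, and the right side tends to $0$ by dominated convergence. Hence $u=0$.
\end{proof}

This passage from a Hardy inequality to self-adjointness, through an Agmon-type identity, is a known method. See Nenciu and Nenciu \cite{NN}, Milatovic and Truc \cite{MT} for vector bundles, and Prandi, Rizzi and Seri \cite{PRS}, who also deduce compactness of the resolvent. The work closest in spirit to ours is that of Ji, Mazzeo, M\"uller and Vasy \cite{JMMV}. They treated the \emph{scalar} Weil-Petersson Laplacian, with crossing divisors, by Hardy inequalities and bracketing.

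The point of this paper is that \eqref{eq:hardy} also has a short proof for forms. On the product of $Y$ with a single horn it comes from the classical separation of variables (Lemma \ref{lem:model}), for which see Cheeger \cite{Ch} and Lesch and Peyerimhoff \cite{LP}; the same model operator appears in \cite{GS}. The obstacle to passing from there to $g$ is that $Q$, unlike the scalar Dirichlet integral, involves derivatives of the metric. Lemma \ref{lem:transfer} removes this obstacle by modifying the form together with the metric. It is a weighted variant of a familiar use of the Hodge decomposition, which underlies Dodziuk's theorem that eigenvalues on forms are $C^0$-continuous in the metric \cite{Do} and Picard's treatment of rough coefficients in Maxwell's equations \cite{Pi}.

Section \ref{sec:geometry} treats the product model, Section \ref{sec:hardy} proves Theorem \ref{thm:hardy}, and Section \ref{sec:spectral} completes the proof of Theorem \ref{thm:main}.

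\section{Local geometry near the edge}\label{sec:geometry}

\subsection{Product models}

Given $y\in Y$ and $\ep>0$, we put two metrics on $P_\ep=(0,\ep)\times Y\times Z_y$:
\[
g_y=dx^2+h+x^{2k}\kappa_y,\qquad g_{\cyl}=dx^2+h+\kappa_y .
\]
In both, the fiber metric is frozen at $y$. The subscripts $y$ and $\cyl$ mark the corresponding norms and quadratic forms.

Cover $Y$ by finitely many open sets, each relatively compact in a chart over which $\pi$ has been trivialized. A ball $B$ with center $y$ and small radius $s$ lies in one of them. The trivialization identifies
\[
U_{B,\ep}=(0,\ep)\times\pi^{-1}(B)\subset M^\circ
\]
with the open subset $(0,\ep)\times B\times Z_y$ of $P_\ep$. For small $s$ and $\ep$,
\begin{equation}\label{eq:freeze}
|g-g_y|_{g_y}\le C\big(s+|\log\ep|^{-2}\big)\quad\text{on }U_{B,\ep},
\end{equation}
with $C$ independent of $y,s,\ep$. Indeed, in $g_0-g_y=x^{2k}(\kappa-\kappa_y)$ the terms with two fiber differentials have $g_y$-norm $O(s)$, and the others have norm $O(x^k)$. Now use \eqref{eq:metric}.

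\subsection{The Hodge-Laplacian of the model}

Let $W$ be multiplication by $k(q-f/2)$ on forms on $P_\ep$ of degree $q$ in the fiber variables. For such a form, $|v|_y^2\dVol_y=x^{k(f-2q)}|v|^2_{\cyl}\dVol_{\cyl}$. Thus $v\mapsto w=x^{-W}v$ is unitary from $L^2(g_y)$ to $L^2(g_{\cyl})$.

\begin{lemma}\label{lem:model}
There is $\ep_0>0$, independent of $y$, with the following property. If $\ep\le\ep_0$ and $v\in H_0(P_\ep,g_y)$, then $w=x^{-W}v$ lies in $H_0(P_\ep,g_{\cyl})$, and
\[
\|v/x\|_y^2\le Q_y(v),\qquad Q_{\cyl}(w)\le Q_y(v).
\]
\end{lemma}

\begin{proof}
By density we may take $v\in\Omega_c(P_\ep)$. In this proof, unmarked norms and adjoints are those of $g_{\cyl}$. Write $d=E\p_x+d_Y+d_Z$ with $E=dx\wedge{}$, and put $D_Y=d_Y+d_Y^*$ and $D_Z=d_Z+d_Z^*$. Odd operators belonging to different factors of the product anticommute, so
\[
Q_{\cyl}(w)=\|\p_xw\|^2+\|D_Yw\|^2+\|D_Zw\|^2 .
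\]
Hardy's inequality on the half-line gives $\|\p_xw\|^2\ge\frac14\|w/x\|^2$. Both claims therefore follow once we show that
\[
G(w):=Q_y(v)-Q_{\cyl}(w)-\tfrac34\|w/x\|^2\ge0 .
\]

We have $x^{-W}d\,x^W=E(\p_x+W/x)+d_Y+x^{-k}d_Z$. Adding the adjoint, we see that the operator $d+\delta$ of $g_y$ is conjugate to
\[
R+D_Y+x^{-k}D_Z,\qquad R=E(\p_x+W/x)+E^*(-\p_x+W/x).
\]
Here $D_Y$ anticommutes with the other two summands. Let $\sigma=E^*E-EE^*$, which is $1$ on forms without $dx$ and $-1$ on multiples of $dx$. Using $[W,d_Z]=kd_Z$ and $[W,d_Z^*]=-kd_Z^*$, we compute
\begin{gather*}
R^2=-\p_x^2+x^{-2}(W^2+\sigma W),\\
R\,x^{-k}D_Z+x^{-k}D_Z\,R=2kx^{-k-1}(E^*d_Z+d_Z^*E).
\end{gather*}
Since $Q_y(v)=\|(R+D_Y+x^{-k}D_Z)w\|^2$, it follows that
\begin{multline*}
G(w)=\big\la(W^2+\sigma W-\tfrac34)\,w/x,\ w/x\big\ra\\
+\|x^{-k}D_Zw\|^2-\|D_Zw\|^2+4k\la x^{-k}E^*d_Zw,\ w/x\ra .
\end{multline*}
Every operator in this formula commutes with the fiberwise orthogonal projection onto $\ker D_Z$. So we may treat its range and its kernel separately.

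Suppose that $w$ is fiber harmonic. Then only the first term remains. By the Hodge theorem on $Z_y$ and the Witt condition, only fiber degrees with $|q-f/2|\ge\frac12$ occur in $w$. On these $|W|\ge k/2\ge\frac32$, so
\begin{equation}\label{eq:witt-use}
W^2+\sigma W\ge|W|(|W|-1)\ge\tfrac34 ,
\end{equation}
and $G(w)\ge0$.

Suppose instead that $w$ is fiberwise orthogonal to the harmonic forms. The eigenvalues of $D_Z^2$ depend continuously on $y$, the dimension of its kernel is locally constant, and $Y$ is compact. So its positive eigenvalues have a lower bound $\mu^2>0$ independent of $y$. With $S=\|x^{-k}D_Zw\|$ we get
\[
\|w/x\|\le\mu^{-1}\ep^{k-1}S,\qquad\|D_Zw\|\le\ep^kS,\qquad\|x^{-k}d_Zw\|\le S .
\]
Since $W^2+\sigma W-\frac34\ge-1$ in all degrees,
\[
G(w)\ge\big(1-\mu^{-2}\ep^{2k-2}-\ep^{2k}-4k\mu^{-1}\ep^{k-1}\big)S^2 ,
\]
which is nonnegative for small $\ep$.
\end{proof}

\section{The Hardy inequality}\label{sec:hardy}

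\subsection{Changing the metric}

The next lemma holds on any manifold. Primes mark quantities defined by $g'$.

\begin{lemma}\label{lem:transfer}
Let $(P,g')$ be a Riemannian $n$-manifold, and let $\rho>0$ be a bounded Lipschitz function on $P$ such that $|d\rho|'\le1$ and $\{\rho\ge s\}$ is compact for every $s>0$. Let $g$ be a smooth metric on an open set $U\subset P$ with $|g-g'|_{g'}\le\eta\le\frac12$. Then there is a linear, degree-preserving map $\Omega_c(U)\to H_0(P,g')$, $v\mapsto\tilde v$, such that
\begin{align}
\|(\tilde v-v)/\rho\|'&\le c\eta\,\|v/\rho\|',\label{eq:T1}\\
Q'(\tilde v)^{1/2}&\le(1+c\eta)\,Q(v)^{1/2}+c\eta\,\|v/\rho\|'.\label{eq:T2}
\end{align}
Moreover, each of the two $L^2$ norms on $U$ is at most $1+c\eta$ times the other. The constant $c$ depends only on $n$.
\end{lemma}

\begin{proof}
Define a degree-preserving endomorphism $A$ of the form bundle over $U$ by
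\[
\la\alpha,\beta\ra_g\dVol_g=\la A\alpha,\beta\ra_{g'}\dVol_{g'} .
\]
Pointwise $|A^{\pm1}-1|'\le c\eta$, which gives the comparison of norms. For $v,\phi\in\Omega_c(U)$ we have $\la A\delta v,\phi\ra'=\la v,d\phi\ra=\la Av,d\phi\ra'$, so $\delta'Av=A\delta v$.

Extend $F=(A-1)v/\rho$ by zero to $P$. Then $\|F\|'\le c\eta\|v/\rho\|'$. Write $F=F_1+F_2$, where $F_1$ is the orthogonal projection of $F$ in $L^2(P,g')$ onto the closure of $d\Omega_c(P)$. As distributions, $dF_1=0$ and $\delta'F_2=0$. Define
\[
\tilde v=v+\rho F_1=Av-\rho F_2 .
\]
Then \eqref{eq:T1} is immediate. Apply $d$ to the first expression and $\delta'$ to the second:
\[
d\tilde v=dv+d\rho\wedge F_1,\qquad\delta'\tilde v=A\delta v+\iota_{\nabla'\rho}F_2 .
\]
In $L^2(g')\oplus L^2(g')$, the pair $(dv,A\delta v)$ has norm at most $(1+c\eta)Q(v)^{1/2}$, after increasing $c$. The pair $(d\rho\wedge F_1,\iota_{\nabla'\rho}F_2)$ has norm at most $\|F\|'$. This proves \eqref{eq:T2}.

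It remains to see that $\tilde v\in H_0(P,g')$. We know that $\tilde v$, $\tilde v/\rho$, $d\tilde v$ and $\delta'\tilde v$ lie in $L^2$. Let $\chi_s=\chi(\rho/s)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The form $\chi_s\tilde v$ has compact support, so it lies in $H_0(P,g')$. Also $d\chi_s$ is supported in $\{\rho\le2s\}$ and $|d\chi_s|'\le C/\rho$. By dominated convergence, $\chi_s\tilde v-\tilde v$ tends to $0$ in $L^2$ as $s\to0$, together with its images under $d$ and $\delta'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hardy}}

We localize first along the edge, and then in $x$. Fix $\theta\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\theta(t-j)^2=1$ for all $t$.

\begin{proposition}\label{prop:collar}
There are $C,L_0>0$ such that, for $L\ge L_0$ and $v\in\Omega_c(M^\circ)$ supported in $\{\ell>L\}$,
\begin{equation}\label{eq:collar}
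(1-CL^{-2})\|v/x\|^2\le Q(v).
\end{equation}
\end{proposition}

\begin{proof}
Put $\ep=e^{-L}$, and take $L$ large. Embed $Y$ in some $\mathbb R^m$, with coordinates $\xi_1,\dots,\xi_m$, and define functions on $Y$ by
\[
\phi_i=\prod_{\nu=1}^m\theta(L^2\xi_\nu-i_\nu),\qquad i\in\mathbb Z^m .
\]
Each is supported in a ball of $Y$ of radius $O(L^{-2})$. Pulled back to $\{x<\ep\}$, they satisfy $\sum\phi_i^2=1$ and $\sum|d\phi_i|^2\le CL^4$.

Fix $i$, let $B$ be the corresponding ball and $y$ its center, and put $u=\phi_iv$. By \eqref{eq:freeze}, Lemma \ref{lem:transfer} applies with
\[
(P,g')=(P_{2\ep},g_y),\quad U=U_{B,\ep},\quad\rho=\min(x,2\ep-x),\quad\eta=O(L^{-2}).
\]
Here $\rho\le x$, with equality on the support of $u$. So \eqref{eq:T1}, Lemma \ref{lem:model} and \eqref{eq:T2} give, in that order,
\[
(1-c\eta)\|u/x\|_y\le\|\tilde u/x\|_y\le Q_y(\tilde u)^{1/2}\le(1+c\eta)Q(u)^{1/2}+c\eta\|u/x\|_y .
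\]
By the comparison of norms, \eqref{eq:collar} holds for each $\phi_iv$, with $C$ independent of $i$ and $L$. Now sum over $i$ using \eqref{eq:ims}. The error term is at most
\[
CL^4\|v\|^2\le CL^4e^{-2L}\|v/x\|^2\le CL^{-2}\|v/x\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
On the collar let $\chi_j=\theta(\log\ell-j)$ for $j\in\mathbb Z$. Then $\chi_j$ is supported in $\{e^{j-1}<\ell<e^{j+1}\}$ and $\sum\chi_j^2=1$. Near $\p M$ we have $\sum|d\chi_j|^2\le C(x\ell)^{-2}$.

Suppose first that $v$ is supported in $\{\ell>e^2L_0\}$. Proposition \ref{prop:collar} applies to each nonzero $\chi_jv$ with $L=e^{j-1}$, and $L^{-2}\le e^4\ell^{-2}$ on the support of $\chi_j$. Summing by means of \eqref{eq:ims} gives a constant $a$ such that
\begin{equation}\label{eq:near}
\int\Big(1-\frac a{\ell^2}\Big)\frac{|v|^2}{x^2}\le Q(v).
\end{equation}

Choose $x_0$ so that $\ell>\max(e^2L_0,\sqrt{2a})$ for $x<2x_0$. Take smooth functions $\psi_0,\psi_1$ of $x$ with $\psi_0^2+\psi_1^2=1$, where $\psi_1$ equals $1$ on $\{x\le x_0\}$ and is supported in $\{x<2x_0\}$. For arbitrary $v\in\Omega_c(M^\circ)$, apply \eqref{eq:near} to $\psi_1v$. The integrand is nonnegative, and $Q(\psi_1v)\le Q(v)+C\|v\|^2$ by \eqref{eq:ims}. This gives \eqref{eq:hardy}.
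\end{proof}

\section{The spectrum of the Hodge-Laplacian}\label{sec:spectral}

Essential self-adjointness is now proved. The closure of $\Delta$ is therefore its Friedrichs extension, whose form domain is $H_0(M^\circ,g)$. We turn to the other two assertions of Theorem \ref{thm:main}.

\subsection{Discreteness}

By Theorem \ref{thm:hardy}, for $\ep<x_0$ and $v\in H_0(M^\circ,g)$,
\[
\int_{x<\ep}|v|^2\le2\ep^2\big(Q(v)+C\|v\|^2\big).
\]
On the compact set $\{x\ge\ep\}$, a bounded subset of $H_0(M^\circ,g)$ is precompact in $L^2$, by the interior elliptic estimate for $d+\delta$ and Rellich's theorem. Hence the inclusion $H_0(M^\circ,g)\subset L^2$ is compact, and the spectrum is discrete.

\subsection{Weyl asymptotics}

Fix $p$. For a Riemannian manifold $U$, let $N(U,\lambda)$ be the supremum of the dimensions of spaces of $p$-forms in $\Omega_c(U)$ on which $Q(v)-\lambda^2\|v\|^2$ is negative definite. By density, $H_0(U)$ may be used in place of $\Omega_c(U)$. By the min-max principle, $N(M^\circ,\lambda)$ is the left side of \eqref{eq:weyl}.

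We use the classical Weyl law for the Dirichlet problem: if $U$ is the interior of a compact smooth Riemannian $n$-manifold with boundary, then
\begin{equation}\label{eq:classical}
N(U,\lambda)=c_{n,p}\Vol(U)\lambda^n+o(\lambda^n).
\end{equation}
(This is the leading term of the heat trace expansion \cite{BG} combined with Karamata's theorem.) Since $N(M^\circ,\lambda)\ge N(\{x>\ep\},\lambda)$ for all small $\ep$, we get
\[
\liminf_{\lambda\to\infty}\lambda^{-n}N(M^\circ,\lambda)\ge c_{n,p}\Vol(M,g).
\]

For the upper bound, fix $s>0$ and $\ep_1\le\ep_0/2$ small enough that:
\begin{itemize}
\item the right side $\eta$ of \eqref{eq:freeze}, with $\ep=\ep_1$, satisfies $\eta\le\frac12$ and $c\eta\le\frac1{20}$;
\item Proposition \ref{prop:collar} gives $\|v/x\|\le2Q(v)^{1/2}$ for $v$ supported in $\{x<\ep_1\}$.
\end{itemize}
Let $B$ be a ball with center $y$ and radius $s$, and let $\ep\le\ep_1$. We claim that
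\begin{equation}\label{eq:count}
N(U_{B,\ep},\lambda)\le N\big((P_{2\ep},g_{\cyl}),2\lambda\big).
\end{equation}
Apply Lemma \ref{lem:transfer} on $(P_{2\ep},g_y)$, this time with $\rho=\min(x,2\ep-x,1/\lambda)$. Suppose that $v\in\Omega_c(U_{B,\ep})$ and $Q(v)<\lambda^2\|v\|^2$. Then $\|v/\rho\|\le\|v/x\|+\lambda\|v\|\le3\lambda\|v\|$, and so $\|v/\rho\|_y\le4\lambda\|v\|_y$. Since $\rho\le1/\lambda$, the estimates \eqref{eq:T1} and \eqref{eq:T2} yield
\[
\|\tilde v-v\|_y\le\tfrac15\|v\|_y,\qquad Q_y(\tilde v)^{1/2}\le\tfrac32\lambda\|v\|_y<2\lambda\|\tilde v\|_y .
\]
By Lemma \ref{lem:model}, $w=x^{-W}\tilde v$ is a nonzero element of $H_0(P_{2\ep},g_{\cyl})$ with $Q_{\cyl}(w)<4\lambda^2\|w\|_{\cyl}^2$. The map $v\mapsto w$ is linear and preserves degree, so \eqref{eq:count} follows.

Cover $Y$ by balls $B_1,\dots,B_J$ of radius $s$, independently of $\ep$. Put $U_0=\{x>\ep/2\}$ and $U_i=U_{B_i,\ep}$. Using products of functions of $x$ and functions on $Y$, choose smooth $\psi_i$ on $M^\circ$, supported in $U_i$, with $\sum\psi_i^2=1$ and $\sum|d\psi_i|^2\le C_\ep$. The map $v\mapsto(\psi_iv)_i$ is an $L^2$ isometry into $\bigoplus\Omega_c(U_i)$, so \eqref{eq:ims} gives
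\[
N(M^\circ,\lambda)\le\sum_{i=0}^JN\big(U_i,(\lambda^2+C_\ep)^{1/2}\big).
\]
Apply \eqref{eq:classical} to $U_0$ and to the cylinders in \eqref{eq:count}, which have volume $O(\ep)$. The result is
\[
\limsup_{\lambda\to\infty}\lambda^{-n}N(M^\circ,\lambda)\le c_{n,p}\Vol(M,g)+C\ep ,
\]
with $C$ independent of $\ep$. Letting $\ep\to0$ proves \eqref{eq:weyl} and completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
Apart from \eqref{eq:witt-use}, the proof uses only $k>1$ and does not use the Witt condition. Theorem \ref{thm:main} therefore holds whenever $k>1$ and $H^q(Z)=0$ for all $q$ with $k|q-f/2|<\frac32$. In particular, for a Witt space with even-dimensional fiber, $k\ge\frac32$ is enough.
\end{remark}

\end{document}
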